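\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\title[Small cap decoupling in higher dimensions]{Small cap decoupling for the paraboloid\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The small cap decoupling conjecture for the paraboloid is a scale of sharp inequalities, indexed by $1/2\le\alpha\le1$, with the Bourgain--Demeter theorem at one end and the restriction conjecture at the other. Building on the recent resolution of the second endpoint, we prove the conjecture in every dimension for all $\alpha\le 2/3$, for $\alpha=3/4$, and for a set of intermediate values which becomes dense as the dimension grows. The new geometric ingredient is a sharp bound for a Kakeya maximal function whose tubes may only be displaced by a prescribed amount.
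\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $d:=n-1$. For $0<s\le1$, an \emph{$s$-cap} is a dyadic subcube of $[0,1)^d$ with side length in $(s/2,s]$. Fix $1/2\le\alpha\le1$ and $R\ge1$. Suppose that for each $R^{-\alpha}$-cap $\gamma$ we are given a function $F_\gamma$ on $\R^n$ with Fourier transform supported in
\[
\big\{(\xi,\eta)\in\R^d\times\R:\ \xi\in\gamma,\ |\eta-|\xi|^2|\le R^{-1}\big\}.
\]
The small cap decoupling conjecture, which originates in the work of Demeter, Guth and Wang~\cite{DGW}, asserts that
\begin{equation}\label{SC}\tag{$\mathrm{SC}_{\alpha,p}$}
\Big\|\sum_\gamma F_\gamma\Big\|_p\le C_{n,p,\varepsilon}R^{\varepsilon}\Big(R^{\alpha d(\frac12-\frac1p)}+R^{\alpha d(1-\frac2p)-\frac1p}\Big)\Big(\sum_\gamma\|F_\gamma\|_p^p\Big)^{1/p}
\end{equation}
for all $2\le p<\infty$ and $\varepsilon>0$. The first term is forced by waves with random phases, and the second by waves that focus at a point. They balance at the critical exponent
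\[
p(\alpha):=2+\frac{2}{\alpha d}.
\]

The case $\alpha=1/2$ follows from the theorem of Bourgain and Demeter~\cite{BD}. The case $\alpha=1$ is a local form of Stein's restriction conjecture. Progress on the latter was long measured by the coefficient $\lambda$ in ranges $p>2+\lambda n^{-1}+O(n^{-2})$. Hickman and Rogers~\cite{HR} obtained $\lambda=2.60\ldots$, and Wang and Wu~\cite{WW} obtained $\lambda=28/11$. The full conjecture now follows from the proof of local smoothing in a recent manuscript of OpenAI~\cite{OAI}; see~\cite{XW} for an exposition. Temur~\cite{Temur} has deduced the sharp reverse square function estimates from that work.

The two endpoints do not yield the inequalities between them by interpolation, because the caps change with $\alpha$. The conjecture was proved for $n=2$ in~\cite{DGW}. In higher dimensions the best result we know of is due to Guth, Maldague and Oh~\cite{GMO}. It reaches the critical exponent for $\alpha\le\frac12+\frac1{2d}$, an interval which shrinks to the Bourgain--Demeter endpoint as $n\to\infty$. We obtain a range that does not shrink. Let
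\[
\alpha_j:=\frac{d+2j}{2d+2j}\qquad\text{and}\qquad \cA:=[\tfrac12,\tfrac23]\cup\{\alpha_1,\dots,\alpha_d\},
\]
noting that $\alpha_0=1/2$ and $\alpha_d=3/4$.

\begin{theorem}\label{main}
If $\alpha\in\cA$, then \eqref{SC} holds for all $2\le p<\infty$. Moreover:
\begin{enumerate}[i)]
\item if $2/3\le\alpha\le3/4$, it holds for all $p$ outside an interval of length $4/d^2$;
\item if $3/4\le\alpha\le1$, it holds for $p\ge2+\frac{8}{3d}$ and for $p\le 2+\frac2d$.
\end{enumerate}
\end{theorem}

Thus the conjectured coefficient $\lambda=2/\alpha$ is attained for every $\alpha\le3/4$. Low dimensional cases are listed in Figure~\ref{table}. One consequence is a sharp mean value estimate for quadratic exponential sums over short time intervals.

\begin{corollary}\label{sums}
Let $\alpha\in\cA$, $N\ge1$, $|a_k|\le1$, and let $I$ be an interval of length $N^{1/\alpha-2}$. Then, for all $2\le p<\infty$ and $\varepsilon>0$,
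\[
\frac1{|I|}\int_I\int_{[0,1]^d}\Big|\sum_{k\in\Z^d\cap[0,N)^d}a_ke^{2\pi i(k\cdot y+|k|^2t)}\Big|^p\ud y\ud t\le C_{n,p,\varepsilon}N^\varepsilon\Big(N^{dp/2}+\frac{N^{dp-d-2}}{|I|}\Big).
\]
This covers every length $N^{-1/2}\le|I|\le1$ that is a fixed power of $N$, and also $|I|=N^{-2/3}$.
\end{corollary}

\begin{figure}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|c|c||}
\hline
$n=$ & Critical exponent known from~\cite{GMO} & Theorem~\ref{main}\\
\hline
4 & $\alpha\le 2/3$ & $\alpha\le2/3$ and $\alpha=7/10,\ 3/4$\\
5 & $\alpha\le 5/8$ & $\alpha\le2/3$ and $\alpha=5/7,\ 3/4$\\
6 & $\alpha\le 3/5$ & $\alpha\le2/3$ and $\alpha=11/16,\ 13/18,\ 3/4$\\
7 & $\alpha\le 7/12$ & $\alpha\le2/3$ and $\alpha=7/10,\ 8/11,\ 3/4$\\
\hline
\end{tabular}
\caption{Values of $\alpha<1$ for which the conjecture holds for all $p$.}
\label{table}
\end{figure}

Two limitations should be stated at once. First, we do not prove the whole conjecture: the critical exponent is not reached for $3/4<\alpha<1$, nor in the gaps between the $\alpha_j$ above $2/3$. Second, we use the Kakeya maximal estimate and the reverse square function estimate as black boxes. In general dimensions these rest on the recent preprints~\cite{OAI,Temur}. They are stated in Theorem~\ref{inputs}, and nothing else from those works is needed.

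The plan is as follows:
\begin{itemize}
\item Section~\ref{reduction} states a stronger density estimate, together with the maximal inequality on which it depends.
\item Section~\ref{notation} fixes notation, and Section~\ref{overview} describes the argument.
\item Section~\ref{tools} lists the external results and two standard lemmas.
\item The maximal inequality is proved in Section~\ref{maximal}, and applied to square functions in Section~\ref{square}.
\item The proofs are completed in Section~\ref{proofs}, and Section~\ref{remarks} discusses what is left open.
\end{itemize}

\section{Reduction to a density estimate}\label{reduction}

A family $(F_\omega)$ indexed by the $s$-caps is called \emph{$R$-admissible} if each $\widehat{F_\omega}$ is supported in
\[
\big\{(\xi,\eta):\ \xi\in C_0\omega,\ |\eta-|\xi|^2|\le C_0R^{-1}\big\}.
\]
Here $C_0\omega$ is the concentric dilate, and $C_0\ge1$ is any fixed constant, on which the other constants may depend. We prove \eqref{SC} for all such families.

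Small caps enter the argument only through the local averages of the larger pieces. For an $R$-admissible family $(F_\theta)$ in $L^2(\R^n)$, indexed by the $R^{-1/2}$-caps, put
\[
\fD_\alpha:=R^{d/2}\max_\theta\sup_Q\frac1{|Q|}\int_Q|F_\theta|^2,
\]
where $Q$ ranges over all balls of radius $R^\alpha$. When $\alpha=1$ this plays the role of the norm $\max_\theta\|f\|_{L^2_{\mathrm{avg}}(\theta)}^2$ used in~\cite{HR}. Related quantities are the wave envelopes of~\cite{GWZ} and the wave packet density of~\cite{GHLW}.

\begin{theorem}\label{density}
Let $\alpha\in\cA\cup\{1\}$ and $2\le p\le p(\alpha)$. Then, for all $\varepsilon>0$,
\begin{equation}\label{D}\tag{$\mathrm{D}_\alpha$}
\Big\|\sum_\theta F_\theta\Big\|_p^p\le C_{n,\alpha,\varepsilon}R^\varepsilon\,\fD_\alpha^{\,p/2-1}\sum_\theta\|F_\theta\|_2^2 .
\end{equation}
\end{theorem}

Theorem~\ref{main} follows from this by pigeonholing; see Section~\ref{deduction}. To state the geometric input, let $X_\delta h(x,v)$ denote the average of $|h|$ over the tube
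\[
\{(y,t)\in\R^d\times\R:\ |t|\le1,\ |y-x-tv|\le\delta\},\qquad x\in\R^d,\ v\in[-1,1]^d .
\]
For $\delta\le\rho\le1$, define the \emph{maximal function with displacement $\rho$} by
\[
M_{\delta,\rho}h(x,v):=\sup_{|x'-x|\le\rho}X_\delta h(x',v).
\]

\begin{theorem}\label{maxthm}
Suppose that $0<\beta\le1/2$, or that $\beta=j/d$ with $j\in\{1,\dots,d\}$. Let $\rho=\delta^{1-\beta}$ and $q=1+d\beta$. Then, for all $\varepsilon>0$,
\begin{equation}\label{M}\tag{$\mathrm{M}_\beta$}
\|M_{\delta,\rho}h\|_{L^q(\R^d\times[-1,1]^d)}\le C_{n,\beta,\varepsilon}\,\delta^{-\varepsilon}\|h\|_{L^q(\R^n)}.
\end{equation}
\end{theorem}

The case $\beta=1$ is the Kakeya maximal estimate. The exponent $q$ cannot be lowered: if $h$ is the indicator function of a $\delta$-ball, then $M_{\delta,\rho}h$ is at least a multiple of $\delta$ on a set of measure comparable to $\rho^d$. By duality, \eqref{M} is an incidence bound for tubes such that parallel ones are $\rho$-separated. It therefore belongs to the study of well-spaced tubes begun in~\cite{GSW} and continued, in the plane, in~\cite{FGR}.

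\begin{proposition}\label{transfer}
If $0<\beta\le1$ and \eqref{M} holds, then \eqref{D} holds with
\[
\alpha=\frac{1+2\beta}{2+2\beta}.
\]
\end{proposition}

This formula sends $(0,1/2]$ to $(1/2,2/3]$ and $j/d$ to $\alpha_j$. Theorem~\ref{density} thus reduces to Theorem~\ref{maxthm}, Proposition~\ref{transfer} and the endpoints $\alpha=1/2$ and $\alpha=1$, which are treated in Section~\ref{square}.

\section{Notational conventions}\label{notation}

Points of $\R^n$ are written $(y,t)\in\R^d\times\R$, and the centre of a cap $\omega$ is $\xi_\omega$. The letter $\theta$ is reserved for $R^{-1/2}$-caps. Given $(F_\theta)$ and a larger cap $\omega$, we put $F_\omega:=\sum_{\theta\subseteq\omega}F_\theta$. For $a,b>0$ we use the norms
\[
|(y,t)|_{\omega,a,b}:=a^{-1}|y+2t\xi_\omega|+b^{-1}|t|,
\]
and $W_{\omega,a,b}$ is the multiple of $(1+|\cdot|_{\omega,a,b})^{-2n}$ with integral $1$. Two exponents recur:
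\[
p_0:=p(1)=2+\frac2d,\qquad p_1:=p(1/2)=2+\frac4d .
\]

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the dimension, the exponents and $C_0$, but not on the scales or the functions. We write $A\lessapprox B$ if $A\le C_\varepsilon R^\varepsilon B$ for every $\varepsilon>0$. In statements about tubes, $R$ is replaced by $\delta^{-1}$.

\section{Overview}\label{overview}

\subsection{From the maximal function to decoupling}
Normalise $\fD_\alpha=1$. The only obstruction to \eqref{D} at the decoupling exponent $p_1$ is that the wave packets may overlap $\mu$ times more than they do on average. Refined decoupling~\cite{GIOW} shows that this costs a factor $\mu^{2/d}$.

We measure the overlap separately in each cap of side $R^{1/2-\alpha}$. At this angle, wave packets that meet stay together for a time $R^\alpha$. The part of the function with overlap $\mu$ can therefore be cut out while keeping its Fourier support within $O(R^{-\alpha})$ of the paraboloid, and the restriction estimate at scale $R^\alpha$ applies to it. By \eqref{M}, this part carries at most a fraction $\mu^{-1/(d\beta)}$ of the $L^2$ mass, which gives a gain at the exponent $p_0$. The gain and the loss cancel exactly at $p(\alpha)$.

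The general scheme of combining refined decoupling with an incidence bound is taken from~\cite{DGW} and~\cite{WW}.

\subsection{Two ways to lower the Kakeya exponent}
If a line spends a fraction $\lambda$ of its time in a set, then the Kakeya estimate charges $\lambda^{-1-d}$. We can afford only $\lambda^{-1-d\beta}$.

\subsubsection*{Using fewer scales}
Write $\lambda$ as a product of densities, one for each time scale. A displacement of $\delta^{1-\beta}$ can be paid for by applying the Kakeya estimate on a fraction $\beta$ of these scales. When $\beta\le1/2$, any \emph{cyclic} block of scales will do, including one that wraps round from the finest to the coarsest. By averaging, some block costs at most $\lambda^{-d\beta}$.

\subsubsection*{Using fewer dimensions}
When $\beta=j/d$, a $\rho$-net of the unit ball has $\delta^{-(d-j)}$ points. By Marstrand's theorem, its projection to a generic $(d-j)$-plane is essentially a $\delta$-net. A supremum over $\rho$-balls can thus be traded for a supremum along generic $j$-planes, and the latter is a Kakeya maximal function in $\R^{j+1}$.

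\section{Tools}\label{tools}

\begin{theorem}\label{inputs}
The following estimates hold.
\begin{enumerate}[i)]
\item \emph{(Decoupling~\cite{BD,BD2}.)} Let $(G_\omega)$ be $K^2$-admissible and indexed by the $K^{-1}$-caps. For every ball $B$ of radius $K^2$ and all $\varepsilon,L>0$,
\[
\Big\|\sum_\omega G_\omega\Big\|_{L^{p_1}(B)}\le C_{\varepsilon,L}K^\varepsilon\Big(\sum_\omega\|G_\omega\|_{L^{p_1}(w_B)}^2\Big)^{1/2},
\]
where $w_B:=(1+K^{-2}\operatorname{dist}(\cdot,B))^{-L}$. The same holds with all norms taken over $\R^n$.
\item \emph{(Kakeya maximal estimate~\cite{OAI}.)} For every $j\ge1$ and every $h$ on $\R^{j+1}$,
\[
\int_{[-1,1]^j}\sup_{x\in\R^j}X_\delta h(x,v)^{j+1}\ud v\lessapprox\|h\|_{j+1}^{j+1}.
\]
\item \emph{(Reverse square function estimate~\cite{Temur}.)} If $(F_\theta)$ is $R$-admissible, then
\[
\Big\|\sum_\theta F_\theta\Big\|_{p_0}\lessapprox\Big\|\Big(\sum_\theta|F_\theta|^2\Big)^{1/2}\Big\|_{p_0}.
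\]
\end{enumerate}
\end{theorem}

Part ii) follows from local smoothing through the restriction conjecture~\cite{Tao}, and also from iii)~\cite{Carbery}. By scaling, it holds for any bounded ranges of times and velocities. Parts i) and iii) are usually stated for caps that do not overlap. The versions above follow by splitting the family into $O(1)$ well-separated subfamilies and changing the scale by a constant.

\begin{lemma}[Local orthogonality]\label{orth}
Let $G_1,\dots,G_m$ have Fourier supports whose $L^{-1}$-neighbourhoods overlap boundedly. If the average of each $|G_i|^2$ over every ball of radius $L$ is at most $a$, then the average of $|\sum_iG_i|^2$ over every such ball is $O(ma)$.
\end{lemma}

\begin{proof}
Multiply by a Schwartz function adapted to the ball, of modulus at least $1$ on it and with Fourier support in $B(0,L^{-1})$. Then apply Plancherel's theorem.
\end{proof}

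\begin{lemma}[Cutoffs to level sets]\label{cutoffs}
Let $\omega$ be an $s$-cap and $a,b,m_0>0$. Suppose that $m\colon\R^n\to(0,\infty)$ satisfies
\[
m(x+x')\lesssim(1+|x'|_{\omega,a,b})^{2n}m(x).
\]
Then there are functions $0\le\chi_\mu\le1$, for $\mu=1,2,4,\dots$, with $\sum_\mu\chi_\mu=1$ and the following properties.
\begin{enumerate}[i)]
\item For each fixed $\kappa>0$, we have $\chi_\mu\lesssim(\mu m_0/m)^\kappa$ for all $\mu$, and $\chi_\mu\lesssim(m/\mu m_0)^\kappa$ for $\mu\ge2$.
\item $\chi_\mu=0$ if $\mu\ge2$ and $\mu m_0>\sup m$.
\item Suppose that $\widehat G$ is supported where $\xi\in C_0\omega$. Then multiplying $G$ by $\chi_\mu$ changes $\xi$ by at most $a^{-1}$ on the Fourier support, and changes $\eta-|\xi|^2$ by $O(b^{-1}+sa^{-1}+a^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a Schwartz function of integral $1$ with $\widehat\phi$ supported in the unit ball. By Poisson summation, $\sum_{k\in\Z^n}\phi(\cdot-k)=1$. Let $A(y,t):=(a^{-1}(y+2t\xi_\omega),b^{-1}t)$. Assign $k$ to $\mu=1$ if $m(A^{-1}k)<2m_0$, and otherwise to the $\mu$ with $\mu m_0\le m(A^{-1}k)<2\mu m_0$. Let $\chi_\mu(x)$ be the sum of $\phi(Ax-k)$ over the $k$ assigned to $\mu$.

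Part ii) is clear. Part i) holds because the ratio $m(x)/m(A^{-1}k)$ and its inverse are both $O((1+|Ax-k|)^{2n})$, while $\phi$ decays rapidly.

A frequency $(\xi',\eta')$ of $\chi_\mu$ satisfies $|\xi'|\le a^{-1}$ and $|\eta'-2\xi_\omega\cdot\xi'|\le b^{-1}$. Adding it to $(\xi,\eta)$ changes $\eta-|\xi|^2$ by
\[
(\eta'-2\xi_\omega\cdot\xi')-2(\xi-\xi_\omega)\cdot\xi'-|\xi'|^2,
\]
which gives iii).
\end{proof}

\section{The maximal function with bounded displacement}\label{maximal}

This section proves Theorem~\ref{maxthm}. We may assume that $h\ge0$. Multiplying $\delta$ or $\rho$ by a constant is harmless, since the resulting operator is dominated by $O(1)$ translates of the original one.

\subsection{Discretisation}
Let $0<\beta\le1/2$. Fix a large even integer $N$, and put
\[
k:=\lceil\beta N\rceil,\qquad m:=N-k,\qquad\text{so that}\quad k\le m .
\]
Constants may depend on $N$. We may take $\delta=K^{-N}$ for an integer $K\ge2$, and then $\rho\le K^{-m}$. By symmetry we may assume that $h$ is supported where $0\le t<1$. A pair $\ell=(x,v)$ is identified with the line $\ell(t):=(x+tv,t)$.

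\begin{proposition}\label{weak}
Let $\Omega$ be a union of $\delta$-cubes of the standard grid and $\lambda>0$. Let $\cL$ be the set of $\ell\in\R^d\times[-1,1]^d$ such that $|\{t\in[0,1):\ell(t)\in\Omega\}|>\lambda$. Then
\begin{equation}\label{weakeq}
\Big|\bigcup_{(x,v)\in\cL}B(x,K^{-m})\times B(v,\delta)\Big|\lessapprox\lambda^{-1-dk/N}|\Omega| .
\end{equation}
\end{proposition}

Let us see that this implies \eqref{M}. Define $h^\sharp$ on each $\delta$-cube to be the average of $h$ over the concentric cube of side $C\delta$, with $C$ large. Then $\|h^\sharp\|_q\lesssim\|h\|_q$ and
\[
M_{\delta,\rho}h(x,v)\lesssim\sup_{|x'-x|\le\rho}\int_0^1h^\sharp(x'+tv,t)\ud t .
\]
Regard the right-hand side as a sublinear operator on functions that are constant on $\delta$-cubes. It is bounded on $L^\infty$, it has norm $O(\delta^{-d})$ on $L^1$, and \eqref{weakeq} is a restricted weak type bound for it at the exponent $1+dk/N$. Interpolation with $L^\infty$ gives the strong bound at $1+(dk+1)/N$. Interpolation with $L^1$ then gives the bound at $q=1+d\beta$ with a loss $\delta^{-O(1/N)}$, where the constant in the exponent depends only on $d$ and $\beta$. Since $N$ is arbitrary, \eqref{M} follows.

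\subsection{Boxes in phase space}
We now prove Proposition~\ref{weak}. For $\ell\in\cL$, let $Y(\ell)$ be the union of the $\delta$-intervals of the grid on $[0,1)$ during which $\ell$ meets $\Omega$.

We make $Y(\ell)$ uniform by the usual pigeonholing (see, for instance,~\cite{KS}). Working from the finest scale upwards, sort the $K^{-(i-1)}$-intervals by the dyadic size of their number of occupied children. Keep the class that carries the most measure, and discard the surplus children. After this, each occupied interval of length $K^{-(i-1)}$ contains exactly $\lambda_iK$ occupied intervals of length $K^{-i}$, where $\lambda_iK$ is a power of $2$, and
\[
\Lambda:=\lambda_1\cdots\lambda_N=|Y(\ell)|\gtrsim(\log K)^{-N}\lambda .
\]
There are $O((\log K)^N)$ possible vectors $(\lambda_i)$, so we may assume that all $\ell\in\cL$ share the same one. Write $\Lambda[i,i']:=\lambda_{i+1}\cdots\lambda_{i'}$ and
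\[
\cS:=\{(\ell,t):\ell\in\cL,\ t\in Y(\ell)\}.
\]

Call a triple of integers $(a,b,s)$ in $[0,N]$ \emph{allowed} if $s\ge a-b$. For such a triple and $z=(x,v,t)$, let $B_{a,b,s}(z)$ be the box of all $(x',v',t')$ with
\[
|(x'+tv')-(x+tv)|<K^{-a},\qquad|v'-v|<K^{-b},\qquad|t'-t|<K^{-s}.
\]
A \emph{dilate} of the box is obtained by multiplying the three bounds by a constant. Because $K^{-s}K^{-b}\le K^{-a}$, two boxes of the same type that meet lie in dilates of one another. The boxes of a given type are therefore the balls of a doubling quasi-metric, all of the same measure, and the Vitali covering argument applies to them. Define
\[
\cV(a,b,s):=\Big|\bigcup_{z\in\cS}B_{a,b,s}(z)\Big| .
\]

The change of variables $x'\mapsto x'+t'v'$ preserves measure, and $\ell(t)$ is within $O(\delta)$ of $\Omega$ for $(\ell,t)\in\cS$. Hence $\cV(N,0,N)\lesssim|\Omega|$. On the other hand, the left-hand side of \eqref{weakeq} is $O(\cV(m,N,0))$. It remains to show that
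\begin{equation}\label{goal}
\cV(m,N,0)\lessapprox\Lambda^{-1-dk/N}\,\cV(N,0,N).
\end{equation}

\begin{lemma}\label{moves}
Let $(a,b,s)$ be allowed.
\begin{enumerate}[(1)]
\item If $b\le b'\le N$, then $\cV(a,b',s)\le\cV(a,b,s)$.
\item If $\max(a-b,0)\le s'\le s$, then $\cV(a,b,s')\lesssim\Lambda[s',s]^{-1}\,\cV(a,b,s)$.
\item If $s=a-b$ and $0\le w\le s$, then
\[
\cV(a-w,b+w,s-w)\lessapprox\Lambda[s-w,s]^{-1-d}\,\cV(a,b,s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is an inclusion. Let $O$ be the union that defines $\cV(a,b,s)$.

For (2), take $(\ell,t)\in\cS$. The grid interval of length $K^{-s'}$ containing $t$ has $\Lambda[s',s]K^{s-s'}$ subintervals of length $K^{-s}$ that meet $Y(\ell)$. Choose a time $t'\in Y(\ell)$ in each. The boxes $B_{a,b,s}(\ell,t')$ overlap boundedly, and they lie both in $O$ and in a fixed dilate of $B_{a,b,s'}(\ell,t)$. So $O$ has density $\gtrsim\Lambda[s',s]$ in this dilate, and the Vitali argument gives (2).

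For (3), cover $\cS$ by fixed dilates $\fB$ of boxes of the allowed type $(a-w,b,s-w)$, chosen so that their further dilates overlap boundedly. Fix one of them, with centre $(x_0,v_0,t_0)$, and use the coordinates
\[
\tilde t:=K^{s-w}(t-t_0),\qquad\tilde y:=K^{a-w}(y-x_0-tv_0),\qquad\tilde v:=K^b(v-v_0).
\]
Since $s=a-b$, a line of velocity $v$ becomes a line of velocity $\tilde v$, and $\fB$ has size $O(1)$. Put $\eta:=K^{-w}$. A box of type $(a,b,s)$ now has size $\eta$ in $(\tilde y,\tilde t)$ and size $1$ in $\tilde v$. A box of type $(a-w,b+w,s-w)$ has size $1$ in $(\tilde y,\tilde t)$ and size $\eta$ in $\tilde v$.

Let $\widetilde\Omega$ be the union of the $\eta$-balls in $(\tilde y,\tilde t)$-space centred at the points $\ell(t')$, where $(\ell,t')\in\cS$ lies in a suitable dilate of $\fB$. A maximal $C\eta$-separated set of these points gives disjoint boxes contained in $O$. Hence
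\[
|\widetilde\Omega|\,|\fB|\lesssim|O\cap C\fB| .
\]

If $(\ell,t)\in\cS\cap\fB$, then $\widetilde\Omega$ has density $\gtrsim\Lambda[s-w,s]$ in the $\eta$-tube around $\ell$. The same is then true of an $O(\eta)$-tube with any velocity within $\eta$ of that of $\ell$. By Theorem~\ref{inputs}~ii) with $j=d$, the $\eta$-neighbourhood of the velocities of these lines has measure $\lessapprox\Lambda[s-w,s]^{-1-d}|\widetilde\Omega|$. Consequently
\[
\Big|\bigcup_{z\in\cS\cap\fB}B_{a-w,b+w,s-w}(z)\Big|\lessapprox\Lambda[s-w,s]^{-1-d}\,|O\cap C\fB| .
\]
Summing over $\fB$ gives (3).
\end{proof}

\subsection{Choosing a cyclic block}
For $0\le i<N$, let $P_i:=\lambda_{i+1}\cdots\lambda_{i+k}$, with indices read modulo $N$. The product of all the $P_i$ is $\Lambda^k$, so $P_i\ge\Lambda^{k/N}$ for some $i$. Fix this $i$. In the chains below, each arrow is labelled by the part of Lemma~\ref{moves} which bounds $\cV$ at the second triple in terms of $\cV$ at the first.

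If $i\le m$, the block does not wrap round, and we use
\begin{align*}
(N,0,N)&\xrightarrow{(1)}(N,m-i,N)\xrightarrow{(2)}(N,m-i,i+k)\\
&\xrightarrow{(3)}(m,N-i,i)\xrightarrow{(1)}(m,N,i)\xrightarrow{(2)}(m,N,0).
\end{align*}
The total cost is the inverse of
\[
\Lambda[i+k,N]\,\Lambda[i,i+k]^{1+d}\,\Lambda[0,i]=\Lambda P_i^d .
\]

If $i>m$, then $P_i=\Lambda[i,N]\Lambda[0,i-m]$, and we use
\begin{align*}
(N,0,N)&\xrightarrow{(3)}(i,N-i,i)\xrightarrow{(1)}(i,m,i)\\
&\xrightarrow{(2)}(i,m,i-m)\xrightarrow{(3)}(m,i,0)\xrightarrow{(1)}(m,N,0).
\end{align*}
The second arrow is valid because $N-i<k\le m$. This is the only use of the hypothesis $\beta\le1/2$. The total cost is the inverse of
\[
\Lambda[i,N]^{1+d}\,\Lambda[i-m,i]\,\Lambda[0,i-m]^{1+d}=\Lambda P_i^d .
\]

In both cases \eqref{goal} follows. This proves Proposition~\ref{weak}, and so Theorem~\ref{maxthm} for $\beta\le1/2$.

\subsection{Generic slices}
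Now let $\beta=j/d$, so that $q=j+1$ and $\rho^d=\delta^{d-j}$. The operator is local at unit scale, so we may assume that $h$ is supported in the unit ball. For $j=d$, \eqref{M} is then Theorem~\ref{inputs}~ii). Suppose that $1\le j<d$.

Let $U$ denote a $j$-dimensional subspace of $\R^d$, let $\pi_U^\perp$ be the orthogonal projection onto $U^\perp$, and let $\mathrm{d}U$ be the invariant probability measure on these subspaces. We write $N_rE$ for the $r$-neighbourhood of $E$. The next lemma is a discrete form of Marstrand's theorem, and the proof is Kaufman's; see~\cite{Mattila}.

\begin{lemma}\label{marstrand}
If $E\subset\R^d$ has diameter $O(1)$, then
\[
|N_\rho E|\lesssim\int|\pi_U^\perp(N_\delta E)|\ud U .
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_J$ be a maximal $\rho$-separated subset of $E$, so that $|N_\rho E|\lesssim J\rho^d$. Let $f_U$ be the sum of the indicator functions of the $\delta$-balls in $U^\perp$ centred at the points $\pi_U^\perp x_i$. Then $\int f_U$ is comparable to $J\delta^{d-j}$.

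Two of these balls meet with probability $O((\delta/|x_i-x_{i'}|)^{d-j})$. Since $j\ge1$, we have $\sum_{i'\ne i}|x_i-x_{i'}|^{-(d-j)}\lesssim\rho^{-d}$. Therefore
\[
\iint f_U^2\lesssim J\delta^{d-j}\big(1+\delta^{d-j}\rho^{-d}\big)\lesssim J\delta^{d-j}.
\]
By the Cauchy--Schwarz inequality, the support of $f_U$ has average measure $\gtrsim J\delta^{d-j}=J\rho^d$.
\end{proof}

Fix $v$ and apply the lemma to $E=\{x:X_\delta h(x,v)>u\}$. On $N_\delta E$ we have $X_{2\delta}h(\cdot,v)>2^{-d}u$. Integrating against $u^{q-1}\ud u$ gives
\begin{equation}\label{slice1}
\int_{\R^d}M_{\delta,\rho}h(x,v)^q\ud x\lesssim\int\!\!\int_{U^\perp}\sup_{x'\in U}X_{2\delta}h(x'+x'',v)^q\ud x''\ud U .
\end{equation}

Now fix $U$, and write $v=v'+v''$ with $v'\in U$ and $v''\in U^\perp$. For $(y',t)\in U\times\R$, let $h_{x'',v''}(y',t)$ be the average of $h(y'+x''+tv''+z,t)$ over $z\in U^\perp$ with $|z|\le2\delta$. Then
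\[
X_{2\delta}h(x'+x'',v)\lesssim X_{2\delta}h_{x'',v''}(x',v'),
\]
where the right-hand average is taken in $U\times\R\cong\R^{j+1}$. By Theorem~\ref{inputs}~ii) in this space,
\begin{equation}\label{slice2}
\int_{|v'|\le\sqrt d}\ \sup_{x'\in U}X_{2\delta}h(x'+x'',v'+v'')^q\ud v'\lessapprox\|h_{x'',v''}\|_q^q .
\end{equation}
By Jensen's inequality, $\int_{U^\perp}\|h_{x'',v''}\|_q^q\ud x''\le\|h\|_q^q$. Integrate \eqref{slice2} in $x''$, in $|v''|\le\sqrt d$ and in $U$, and compare with \eqref{slice1}. This gives \eqref{M} and completes the proof of Theorem~\ref{maxthm}.\hfill$\Box$

\section{Square functions}\label{square}

Let $(F_\theta)$ be an $R$-admissible family in $L^2$. Put $W_\theta:=W_{\theta,R^{1/2},R}$ and, for each cap $\omega$ of side at least that of $\theta$,
\[
S_\omega:=\sum_{\theta\subseteq\omega}|F_\theta|^2*W_\theta .
\]
Caps with $S_\omega\equiv0$ are ignored, and the other $S_\omega$ are positive everywhere. The Fourier support of $F_\theta$ gives $|F_\theta|^2\lesssim S_\theta$, and $\int S_\omega=\sum_{\theta\subseteq\omega}\|F_\theta\|_2^2$. If $\omega$ is an $s$-cap and $\theta\subseteq\omega$, then $|x|_{\theta,R^{1/2},R}\lesssim|x|_{\omega,R^{1/2},R^{1/2}/s}$. Therefore
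\begin{equation}\label{temperate}
S_{\omega'}(x+x')\lesssim\big(1+|x'|_{\omega,R^{1/2},R^{1/2}/s}\big)^{2n}S_{\omega'}(x)\qquad\text{for all }\omega'\subseteq\omega .
\end{equation}

\subsection{Applying the maximal estimate}

\begin{lemma}\label{overlap}
Assume \eqref{M}. Let $\tau$ be a $\sigma$-cap with $R^{-1/2}\le\sigma\le1$, and put $\delta:=R^{-1/2}/\sigma$ and $L:=R^{1/2}\delta^{-\beta}$. If each $|F_\theta|^2$ has average at most $R^{-d/2}$ on every ball of radius $L$, then
\[
\int S_\tau^{\,1+\frac1{d\beta}}\lessapprox\sigma^{1/\beta}\int S_\tau .
\]
\end{lemma}

\begin{proof}
Let $q=1+d\beta$, so that $q'=1+\frac1{d\beta}$, and let $h\ge0$. Let $m_\theta(x)$ be the average of $|F_\theta|^2$ over $B(x,L)$, and let $H_\theta(x)$ be the supremum of $h*W_\theta$ over the same ball. By Fubini's theorem and H\"older's inequality,
\[
\int S_\tau h\le\sum_{\theta\subseteq\tau}\int m_\theta H_\theta\le R^{-\frac d{2q}}\Big(\int S_\tau\Big)^{1/q'}\Big(\sum_{\theta\subseteq\tau}\|H_\theta\|_q^q\Big)^{1/q}.
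\]
Since $R^{-1/2}/\delta=\sigma$ and $dq'/q=1/\beta$, the lemma follows by duality once we show that
\begin{equation}\label{H}
\sum_{\theta\subseteq\tau}\|H_\theta\|_q^q\lessapprox\delta^{-d}\|h\|_q^q .
\end{equation}

Replace $(y,t)$ by $((y+2t\xi_\tau)/(R\sigma),\,t/R)$, keeping the names of the functions. Then $W_\theta$ becomes a constant multiple of $\delta^{-d}(1+|y-tv_\theta|/\delta+|t|)^{-2n}$. The velocities $v_\theta:=-2(\xi_\theta-\xi_\tau)/\sigma$ lie in $[-1,1]^d$ and are separated by $\gtrsim\delta$. A ball of radius $L$ is mapped into a ball of radius $O(\rho)$, where $\rho:=L/(R\sigma)=\delta^{1-\beta}$.

Translating by $O(1)$ along $(v_\theta,1)$ changes $h*W_\theta$ by at most a bounded factor. So $H_\theta(y,t)$ is controlled by the supremum of $h*W_\theta(y',t)$ over $|y'-y|\lesssim\rho$. Put $h^u(y,t):=h(y,u+t)\one_{|t|\le1}$ and split $W_\theta$ into tubes. We find that
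\[
H_\theta(y,t)\lesssim\sum_{(k,l)\in\Z^d\times\Z}(1+|k|+|l|)^{-2n}\,M_{C\delta,C\rho}h^{t+l}(y+lv_\theta+\delta k,\,v)
\]
for every $v\in[-1,1]^d$ with $|v-v_\theta|\le\delta$. Raise this to the power $q$ using Jensen's inequality, integrate in $y$, average over these $v$ and sum over $\theta$. By \eqref{M},
\[
\sum_{\theta\subseteq\tau}\int H_\theta(y,t)^q\ud y\lessapprox\delta^{-d}\sum_{k,l}(1+|k|+|l|)^{-2n}\|h^{t+l}\|_q^q .
\]
Integrating in $t$ gives \eqref{H}.
\end{proof}

\subsection{Refined decoupling}
The following is a weighted form of the refined decoupling theorem of Guth, Iosevich, Ou and Wang~\cite{GIOW}, found independently by Du and Zhang. We include the short proof.

\begin{lemma}\label{refined}
For every cap $\omega$ of side at least that of $\theta$,
\[
I(\omega):=\int|F_\omega|^{p_1}S_\omega^{-2/d}\lessapprox\int S_\omega .
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $K\ge2$ be a power of $2$ comparable to $R^\varepsilon$. Let $s$ be the side of $\omega$. If $s<K^2R^{-1/2}$, then $|F_\omega|^2\lesssim K^{2d}S_\omega$, and so $I(\omega)\lesssim K^4\int S_\omega$.

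Otherwise, let $\omega'$ range over the subcaps of side $s/K$. Cover $\R^n$ by boundedly overlapping translates $B$, with centres $x_B$, of the unit ball of $|\cdot|_{\omega,K^2/s,K^2/s^2}$. After parabolic rescaling, Theorem~\ref{inputs}~i) applies on each $B$. Together with H\"older's inequality and the identity $S_\omega=\sum_{\omega'}S_{\omega'}$, it gives
\begin{align*}
\int_B|F_\omega|^{p_1}&\le C_\varepsilon K^\varepsilon\Big(\sum_{\omega'}\|F_{\omega'}\|_{L^{p_1}(w_B)}^2\Big)^{1+2/d}\\
&\le C_\varepsilon K^\varepsilon S_\omega(x_B)^{2/d}\sum_{\omega'}S_{\omega'}(x_B)^{-2/d}\int|F_{\omega'}|^{p_1}w_B .
\end{align*}
Since $K^2/s\le R^{1/2}$, the bound \eqref{temperate} shows that $S_\omega$ is comparable to $S_\omega(x_B)$ on $B$. It also shows that $S_{\omega'}(x)/S_{\omega'}(x_B)$ grows at most like a fixed power of the rescaled distance from $x$ to $B$. This growth is absorbed by taking $w_B$ to decay fast enough. Summing over $B$,
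\[
I(\omega)\le C_\varepsilon K^\varepsilon\sum_{\omega'}I(\omega').
\]
Iterating $O(1/\varepsilon)$ times reduces to the first case, with a total loss of $O_\varepsilon(R^{O(\varepsilon)})$.
\end{proof}

\subsection{The two endpoints}
In \eqref{D} it suffices to take $p=p(\alpha)$, by H\"older's inequality and the trivial case $p=2$. We may also normalise $\fD_\alpha=1$. Let $\omega_0:=[0,1)^d$.

If $\alpha=1/2$, then $S_{\omega_0}\lesssim1$, and \eqref{D} follows from Lemma~\ref{refined}.

If $\alpha=1$, we use Theorem~\ref{inputs}~iii) followed by Lemma~\ref{overlap} with $\beta=\sigma=1$. This gives
\begin{equation}\label{endpoint}
\Big\|\sum_\theta F_\theta\Big\|_{p_0}^{p_0}\lessapprox\int S_{\omega_0}^{1+1/d}\lessapprox\sum_\theta\|F_\theta\|_2^2,
\end{equation}
which is \eqref{D}.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Proposition~\ref{transfer}}
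Normalise $\fD_\alpha=1$, and write $F:=\sum_\theta F_\theta$ and $\mathcal E:=\sum_\theta\|F_\theta\|_2^2$. Put
\[
\sigma:=R^{1/2-\alpha},\qquad r:=R^\alpha .
\]
The relation between $\alpha$ and $\beta$ is equivalent to $\beta(1-\alpha)=\alpha-1/2$. So the parameters of Lemma~\ref{overlap} are $\delta=R^{\alpha-1}$ and $L=r$, and its hypothesis holds. Note also that $R^{1/2}/\sigma=r$.

For each $\sigma$-cap $\tau$, apply Lemma~\ref{cutoffs} with $m=S_\tau$, $m_0=\sigma^d$, $a=R^{1/2}$ and $b=r$. This is permitted by \eqref{temperate}. Call the resulting functions $\chi_{\tau,\mu}$, and set
\[
F^\mu:=\sum_\tau\chi_{\tau,\mu}F_\tau,\qquad\text{so that}\qquad F=\sum_\mu F^\mu .
\]
Since $S_\tau\lesssim R^{O(1)}$, only $O(\log(2R))$ values of $\mu$ occur. By Lemma~\ref{cutoffs}~iii),
\begin{equation}\label{support}
\chi_{\tau,\mu}\ \text{changes $\xi$ by $O(R^{-1/2})$ and $\eta-|\xi|^2$ by $O(r^{-1})$.}
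\end{equation}

\subsubsection*{The loss at $p_1$}
Since $r^{-1}\le\sigma^2$, \eqref{support} shows that the family $(\chi_{\tau,\mu}F_\tau)$ is $\sigma^{-2}$-admissible. We have $\chi_{\tau,\mu}\lesssim(\mu\sigma^d/S_\tau)^{2/d}$, so Lemma~\ref{refined} gives
\[
\|\chi_{\tau,\mu}F_\tau\|_{p_1}^{p_1}\lessapprox\mu^{2/d}\sigma^2\int S_\tau .
\]
There are $O(\sigma^{-d})$ caps $\tau$. By Theorem~\ref{inputs}~i) and H\"older's inequality,
\begin{equation}\label{loss}
\|F^\mu\|_{p_1}^{p_1}\lessapprox\sigma^{-2}\sum_\tau\|\chi_{\tau,\mu}F_\tau\|_{p_1}^{p_1}\lessapprox\mu^{2/d}\mathcal E .
\end{equation}

\subsubsection*{The gain at $p_0$}
Since $R^{-1/2}\le r^{-1/2}\le\sigma$, each $r^{-1/2}$-cap $\vartheta$ is a union of caps $\theta$ and lies in a single $\tau$. Put $G_\vartheta:=\chi_{\tau,\mu}F_\vartheta$, so that $F^\mu=\sum_\vartheta G_\vartheta$. By \eqref{support}, this family is $r$-admissible. Moreover $|G_\vartheta|\le|F_\vartheta|$, and by Lemma~\ref{orth} the average of $|F_\vartheta|^2$ over any ball of radius $r$ is $O(r^{-d/2})$. Thus \eqref{endpoint} applies at scale $r$.

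The functions $\chi_{\tau,\mu}F_\theta$ have boundedly overlapping Fourier supports, and so
\[
\|F^\mu\|_{p_0}^{p_0}\lessapprox\sum_\vartheta\|G_\vartheta\|_2^2\lesssim\sum_\tau\sum_{\theta\subseteq\tau}\|\chi_{\tau,\mu}F_\theta\|_2^2\lesssim\sum_\tau\int\chi_{\tau,\mu}S_\tau .
\]
If $\mu=1$, the last sum is at most $\mathcal E$. If $\mu\ge2$, we use $\chi_{\tau,\mu}\lesssim(S_\tau/\mu\sigma^d)^{1/(d\beta)}$ and Lemma~\ref{overlap}. In either case,
\begin{equation}\label{gain}
\|F^\mu\|_{p_0}^{p_0}\lessapprox\mu^{-1/(d\beta)}\mathcal E .
\end{equation}

\subsubsection*{Conclusion}
Let $\kappa:=1/(1+2\beta)$. Then
\[
(1-\kappa)p_0+\kappa p_1=2+\frac2d\cdot\frac{2+2\beta}{1+2\beta}=p(\alpha)\qquad\text{and}\qquad\frac{2\kappa}d=\frac{1-\kappa}{d\beta}.
\]
By H\"older's inequality, \eqref{loss} and \eqref{gain} give $\|F^\mu\|_{p(\alpha)}^{p(\alpha)}\lessapprox\mathcal E$, with no power of $\mu$ remaining. Summing over $\mu$ proves Proposition~\ref{transfer}, and with it Theorem~\ref{density}.\hfill$\Box$

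\subsection{Proof of Theorem~\ref{main}}\label{deduction}
Let $\alpha^*\in\cA\cup\{1\}$ and $p^*:=p(\alpha^*)$. We show that \eqref{SC} holds in each of the cases
\[
\text{(a)}\quad\alpha\le\alpha^*\text{ and }p\le p^*;\qquad\qquad\text{(b)}\quad\alpha\ge\alpha^*\text{ and }p\ge p^*.
\]
This suffices. For $\alpha\in\cA$, take $\alpha^*=\alpha$. For ii), take $\alpha^*=3/4$ and $\alpha^*=1$. For i), take consecutive values $\alpha_j\le\alpha\le\alpha_{j+1}$, and note that $p(\alpha_j)=2+\frac2d+\frac2{d+2j}$, so that $p(\alpha_j)-p(\alpha_{j+1})\le4/d^2$.

By Plancherel's theorem we may assume that $p>2$. Let $\psi$ be a Schwartz function with $|\psi|\ge1$ on the unit ball and with Fourier support in the unit ball. Multiplication by a translate of $\psi(\cdot/R)$ preserves admissibility. It is therefore enough to bound $\sum_\gamma F_\gamma$ in $L^p$ of a ball of radius $R$, assuming that $\sum_\gamma\|F_\gamma\|_p^p=1$.

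For each nonzero $F_\gamma$, let $m_\gamma:=|F_\gamma|*W_{\gamma,R^\alpha,R}$. Since $\alpha\ge1/2$, the Fourier support of $F_\gamma$ gives $|F_\gamma|\lesssim m_\gamma$. Also $m_\gamma\lesssim1$ and $\|m_\gamma\|_p\le\|F_\gamma\|_p$. Apply Lemma~\ref{cutoffs} with $m=m_\gamma$, $m_0=R^{-2n}$, $a=R^\alpha$ and $b=R$.

The terms with $\mu=1$ are $O(R^{-2n})$ pointwise and contribute $O(1)$. Fix one of the $O(\log(2R))$ remaining values of $\mu$, and put $u:=\mu m_0$ and $G_\gamma:=\chi_{\gamma,\mu}F_\gamma$. This family is $R$-admissible, and Lemma~\ref{cutoffs}~i) gives
\begin{equation}\label{levels}
\|G_\gamma\|_\infty\lesssim u,\qquad u^{p-2}\sum_\gamma\|G_\gamma\|_2^2\lesssim\sum_\gamma\|m_\gamma\|_p^p\le1 .
\end{equation}
Let $G:=\sum_\gamma G_\gamma$. We apply Theorem~\ref{density} to the family $G_\theta:=\sum_{\gamma\subseteq\theta}G_\gamma$, for which $\sum_\theta\|G_\theta\|_2^2\lesssim\sum_\gamma\|G_\gamma\|_2^2$.

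In case (a), Lemma~\ref{orth} gives $\fD_{\alpha^*}\lesssim u^2R^{\alpha d}$. Theorem~\ref{density} and \eqref{levels} then yield
\[
\|G\|_p^p\lessapprox R^{\alpha d(p/2-1)}.
\]

In case (b), first group the $G_\gamma$ into $R^{-\alpha^*}$-caps. Each group is $O(uR^{(\alpha-\alpha^*)d})$ pointwise, so Lemma~\ref{orth} gives $\fD_{\alpha^*}\lesssim u^2R^{(2\alpha-\alpha^*)d}$. Also $\|G\|_\infty\lesssim uR^{\alpha d}$. Since $\alpha^*d(p^*/2-1)=1$,
\[
\|G\|_p^p\lessapprox(uR^{\alpha d})^{p-p^*}\big(u^2R^{(2\alpha-\alpha^*)d}\big)^{p^*/2-1}\sum_\gamma\|G_\gamma\|_2^2\lesssim R^{\alpha d(p-2)-1}.
\]
These two bounds are the $p$th powers of the two terms in \eqref{SC}.\hfill$\Box$

\subsection{Proof of Corollary~\ref{sums}}
Translating $I$ only changes the phases of the $a_k$, so we may assume that $I$ starts at $0$. Let $R:=N^{1/\alpha}=N^2|I|$. With $\psi$ as above and $C$ a large constant, put
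\[
F_\gamma(y,t):=\psi\Big(\frac{(y,t)}{CR}\Big)\sum_{k/N\in\gamma}a_ke^{i(k\cdot y/N+|k|^2t/N^2)}.
\]
There are $O(N^d)$ caps, each containing $O(1)$ frequencies, so $\sum_\gamma\|F_\gamma\|_p^p\lesssim N^dR^n$. The exponential sum has period $2\pi N\le2\pi R$ in each coordinate of $y$. Hence the mean value in the corollary is
\[
\lesssim R^{-n}\Big\|\sum_\gamma F_\gamma\Big\|_p^p\lessapprox\big(N^{d(p/2-1)}+N^{d(p-2)}R^{-1}\big)N^d,
\]
by Theorem~\ref{main}. This is the stated bound.\hfill$\Box$

\section{Final remarks}\label{remarks}

\begin{remark}
Proposition~\ref{transfer} applies to every $0<\beta\le1$. The gaps in $[2/3,3/4]$ would therefore be closed by a proof of \eqref{M} for $\beta>1/2$ with $d\beta$ not an integer. Neither of our arguments gives this. The cyclic block argument needs $k\le m$, and the slicing argument needs a subspace of dimension $d\beta$.
\end{remark}

\begin{remark}
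The value $\alpha=3/4$ is the limit of the method. At this value, the wave packets from a single cap $\tau$ that pass through a given point fill a tube of width $R^{3/4}$, which equals the radius $R^\alpha$ in the definition of $\fD_\alpha$. For larger $\alpha$ the hypothesis no longer controls the number of parallel wave packets within such a tube. To go further, one would like a version of the slicing argument for waves rather than for tubes. We have not found one.
\end{remark}

\begin{remark}
Hickman and Rogers~\cite{HR} point out that their method does not apply to surfaces with principal curvatures of both signs. Ours does not either. For a hyperbolic paraboloid, parts i) and iii) of Theorem~\ref{inputs} fail because the surface contains line segments. Theorem~\ref{maxthm} is a statement about tubes alone, and so it remains available in that setting.
\end{remark}

\begin{thebibliography}{99}

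\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BD2} J. Bourgain and C. Demeter, \emph{A study guide for the $\ell^2$ decoupling theorem}, Chin. Ann. Math. Ser. B \textbf{38} (2017), 173--200.

\bibitem{Carbery} A. Carbery, \emph{A remark on reverse Littlewood--Paley, restriction and Kakeya}, preprint, 2015.

\bibitem{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. \textbf{30} (2020), 989--1062.

\bibitem{FGR} Y. Fu, S. Gan and K. Ren, \emph{An incidence estimate and a Furstenberg type estimate for tubes in $\R^2$}, J. Fourier Anal. Appl. \textbf{28} (2022).

\bibitem{GHLW} S. Gan, D. He, X. Li and S. Wu, \emph{On local smoothing estimates for wave equations}, preprint, 2025.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

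\bibitem{GMO} L. Guth, D. Maldague and C. Oh, \emph{Small cap decoupling for the paraboloid in $\R^n$}, preprint, 2023.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. \textbf{192} (2020), 551--581.

\bibitem{HR} J. Hickman and K. M. Rogers, \emph{Improved Fourier restriction estimates in higher dimensions}, Camb. J. Math. \textbf{7} (2019), 219--282.

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{OAI} OpenAI, manuscript on the local smoothing conjecture for the Euclidean wave equation in all dimensions, 25 October 2026.

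\bibitem{Tao} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. \textbf{96} (1999), 363--375.

\bibitem{Temur} F. Temur, \emph{The square function estimates for cones in arbitrary dimensions and elliptic quadrics}, arXiv:2611.07085.

\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{XW} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.

\end{thebibliography}

\end{document}
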